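\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\tA}{\widetilde A}

\title{The optimality of the bowtie antenna for the focusing of plasmonic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how strongly a body of given complex permittivity $k$ can concentrate an electrostatic field at a point, and which shape does it best. In the plane, we prove that the right-angled bowtie has the optimal concentration exponent among all measurable shapes as soon as $|k|$ exceeds an absolute constant, however small the losses are. The sharp H\"older exponent of the two-phase problem is then $\Re\frac4\pi\arctan k^{-1/2}$, and every shape that concentrates at the same rate is close to a right-angled bowtie at most small scales. This extends to complex coefficients a theorem of Piccinini and Spagnolo, and gives the largest possible order of the field in a small gap. For $|k|=1$ we also find the exponent; it is approached by concentric layers. In dimension $d\ge3$, the optimal exponent tends to $-(d-2)\sin^2(\frac14\arg k)$ at high contrast.
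\end{abstract}

\section{Introduction}

Metallic nanostructures can squeeze light into regions much smaller than its wavelength. The resulting hot spots are the basis of surface-enhanced spectroscopy and of near-field imaging, and many shapes have been proposed to produce them: sharp tapers \cite{Stockman}, self-similar chains of particles \cite{LSB}, concentric multilayers \cite{JAN}, and above all the bowtie antenna.

For a small structure $D\subset\R^d$, the electric potential solves
\begin{equation}\label{eq}
\div(a\nabla u)=0,\qquad a=k\ \text{ in } D,\quad a=1\ \text{ outside } D .
\end{equation}
The relative permittivity is a complex number $k=|k|e^{i\varphi}$, $|\varphi|<\pi$. For a good plasmonic metal, $|k|$ is large and $\varphi$ is close to $\pi$, where ellipticity is lost.

Particular shapes are well understood. A corner creates an interval of essential spectrum for the Neumann--Poincar\'e operator \cite{PP}. Bonnetier, Dapogny, Triki and Zhang \cite{BDTZ} showed that the neck of a bowtie is more singular: the spectrum of its Poincar\'e variational operator is the whole interval $[0,1]$. The field between close-to-touching wings was estimated by Kang and Yun \cite{KY} for perfect conductors; see \cite{BM} for dielectric wings. These results do not say whether another shape would focus better. The spectrum cannot decide this, since it is the same for bowties of all angles.

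\medskip
The purpose of this article is to compare the bowtie with all other shapes. Let $\alpha_d(k)$ be the best exponent $\alpha$ such that, whatever $D$ is, the root mean square of $\nabla u$ on a ball of radius $r$ is $O(r^{\alpha-1})$; see Section \ref{sec.gen}. A smaller exponent means stronger focusing.

For real $k\ge1$, Piccinini and Spagnolo \cite{PS} proved that $\alpha_2(k)=\frac4\pi\arctan k^{-1/2}$, the extremal shape being the corner of a checkerboard, that is, a right-angled bowtie; see \cite{Ric} for anisotropic extensions. For complex $k$, the shape-independent bounds of Miller et al.\ \cite{Miller} and Michon et al.\ \cite{Michon} rest on conservation of energy. They apply to the full Maxwell system, but in terms of the length scale they correspond to the exponent $-(d-2)/2$. The bowties simulated in \cite{Michon} fall far below these bounds, which raises the question of better designs. Loss-limited attenuation in general geometries is also studied, for imaging, in \cite{Abbe}.

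Our main result, Theorem \ref{th.main}, states that
\[
\alpha_2(k)=\Re\gamma,\qquad \gamma:=\frac4\pi\arctan\frac1{\sqrt k},
\]
for all $k\notin(-\infty,0]$ with $|k|\ge k_0$, and for all $k$ in a complex neighborhood of $(1,\infty)$. Here $\gamma$ is the singularity exponent of the right-angled bowtie. Neither $k_0$ nor the constants in the estimate depend on the losses, and the estimate has a remainder that penalizes any departure from the bowtie at any scale. As a consequence, the largest possible field in a gap of width $\delta$ is of order $\delta^{\Re\gamma-1}$, and the bowtie with close-to-touching wings attains this order. We are not aware of an earlier determination of $\alpha_2$ on an open set of complex permittivities.

The constant $k_0$ comes from a compactness argument and we do not compute it. Some restriction is necessary: Theorem \ref{th.all} shows that $\alpha_2(k)=\cos(\varphi/2)$ for $|k|=1$, whereas $\Re\gamma=1$ there. For the remaining values of $k$ the exact exponent is left open. Theorem \ref{th.all} determines it within a factor $1.7$, and within $6\%$ for $|k|\ge25$, a range that includes gold and silver in the near infrared.

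The method of \cite{PS} is to show, by a Wirtinger inequality on each circle, that the energy grows at least as fast as for the bowtie at every radius. For complex $k$ this inequality no longer gives the exponent of the bowtie. The new idea is to correct the logarithm of the energy by a bounded nonlocal term, which measures the relative phases of the angular Fourier modes of the solution. The corrected quantity is monotone.

For $d\ge3$, solutions of equations with complex anisotropic coefficients can be unbounded \cite{MNP,Frehse}. The theory of $p$-ellipticity \cite{CM,CD,DP} gives $\alpha_d(k)\ge-(d-2)\sin^2(\varphi/4)$. We show in Theorem \ref{th.high} that self-similar bodies made of a single isotropic material reach this bound as $|k|\to\infty$.

\medskip
Section \ref{sec.set} fixes the setting and describes the singular function of the bowtie. Section \ref{sec.all} gives the bounds valid for every $k$, and Section \ref{sec.main} proves the main theorem. Close-to-touching wings are treated in Section \ref{sec.gap} and higher dimensions in Section \ref{sec.high}. Appendix \ref{app} collects the facts about laminates used in that last section.

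\section{The focusing exponent and the right-angled bowtie}\label{sec.set}

\subsection{Generalities}\label{sec.gen}

Let $B_r$ be the ball of radius $r$ centered at $0$, let $k\in\C\setminus(-\infty,0]$, and let $D$ be any measurable set. A \emph{solution} is a weak solution $u\in H^1(B_1;\C)$ of \eqref{eq}. We set
\[
E(r)=\int_{B_r}|a|\,|\nabla u|^2\,dx .
\]
The \emph{focusing exponent} $\alpha_d(k)$ is the supremum of the numbers $\alpha$ for which there is a constant $C$ such that
\[
E(r)\le C\,r^{d-2+2\alpha}E(1)\qquad\text{for all sets $D$, all solutions $u$ and all } r\in(0,1).
\]
When it is positive, it is the best interior H\"older exponent for \eqref{eq}, by Morrey's lemma and Caccioppoli's inequality. Exchanging the two phases gives $\alpha_d(k)=\alpha_d(1/k)$, so we assume throughout that $|k|\ge1$.

\begin{remark}
Let $T_D$ be the Poincar\'e variational operator on $H^1_0(\Omega)$, $\Omega\supset B_1$, defined by $\int_\Omega\nabla T_Du\cdot\nabla v=\int_D\nabla u\cdot\nabla v$ for all $v$, and let $\beta=1/(1-k)$. If $g$ is harmonic in $B_1$, then $(\beta-T_D)^{-1}g$ is a solution. The estimates below are therefore shape-independent off-diagonal bounds for the resolvent of $T_D$.
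\end{remark}

\subsection{A first order system on circles}

Until Section \ref{sec.high}, $d=2$. We use the coordinates $t=\log r$ and $\theta\in\T=\R/2\pi\mathbf Z$. A prime denotes $\partial_\theta$, integrals without a domain are over $\T$, and $\|\cdot\|$ is the $L^2$ norm in $\theta$. The product $U\cdot V$ on $\C^2$ is bilinear. Put
\[
w=k^{-1/2}\quad(\Re w>0,\ |w|\le1),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad P=\diag(1,-1).
\]
Given a measurable $\chi:\T\to\{0,1\}$, let $A=\diag(1,w)$ where $\chi=1$ and $A=\diag(w,1)$ where $\chi=0$. Let $\tA$ be $A$ with its diagonal entries exchanged. Then $A\tA=wI$ and
\begin{equation}\label{A2}
A^2=\diag(w^2,1)+\chi\,(1-w^2)P .
\end{equation}
A \emph{slice} is a triple $(\chi,f,W)$, where $f\in L^2(\T;\C^2)$, and $W\in H^1(\T;\C^2)$ has mean zero and satisfies $W'=JAf$.

A solution $u$ has a conjugate function $v\in H^1(B_1)$, defined by $\nabla v=wa\,J\nabla u$. With $\chi=\mathbf 1_D$ and $f=a^{1/2}(\partial_tu,-\partial_\theta u)$, this relation reads
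\begin{equation}\label{sys}
\partial_\theta(u,v)=JAf,\qquad \partial_t(u,v)=\tA f .
\end{equation}
Subtracting from $(u,v)$ its angular mean, we obtain a slice $(\chi,f,W)$ for almost every $t<0$. Define
\[
S(U,V)=\int U\cdot J^{-1}V'=\int (U_1V_2'-U_2V_1'),\qquad Q(W)=S(\overline W,W).
\]
The form $S$ makes sense for $U\in L^2$ and $V\in H^1$. It ignores additive constants and is symmetric on $H^1$. In particular $Q(W)=Q(\Re W)+Q(\Im W)$ is real.

Along a solution, $S(W,W)$ and $Q(W)$ are absolutely continuous in $t$, as one sees by approximating $(u,v)$ in $H^1$ by smooth functions, and
\begin{equation}\label{dQ}
\frac{d}{dt}S(W,W)=2S(\tA f,W),\qquad
\frac{dQ}{dt}=2\Re\int\overline{\tA f}\cdot Af=2\Re w\,\|f\|^2 .
\end{equation}
Since $|Q|\le C\|f\|^2$ is integrable on $(-\infty,0)$, it follows that
\begin{equation}\label{QE}
Q=2\Re w\;E(e^t).
\end{equation}

\subsection{The corner singularity function of the right-angled bowtie}\label{sec.bow}

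Let $X=\{|x_2|<|x_1|\}$, and let $\chi_0$ and $A_0$ be the corresponding functions on $\T$. They jump at the points $\theta_j=\frac\pi4+j\frac\pi2$, $0\le j\le3$. We write $\rho(\theta)$ for the distance from $\theta$ to these four points. Put
\[
\gamma=\frac4\pi\arctan w,\qquad \Lambda=\Lambda(w)=\frac\gamma w,\qquad \Lambda(0)=\frac4\pi .
\]
For $|w|<1$, define a continuous function of mean zero by
\[
W_0(\theta)=\frac1{\Lambda(1-w^2)}\left(\frac{\cos\gamma\theta}{\cos(\gamma\pi/4)},\frac{\sin\gamma\theta}{\sin(\gamma\pi/4)}\right)
\quad\text{for }|\theta|\le\frac\pi4,\qquad W_0\Big(\theta+\frac\pi2\Big)=JW_0(\theta).
\]
Since $\tan(\gamma\pi/4)=w$, we have
\begin{equation}\label{W0}
W_0'=\Lambda JA_0^2W_0 .
\end{equation}
Thus $(u^0,v^0)=r^\gamma W_0$ solves \eqref{sys} with $f=r^\gamma\Lambda A_0W_0$. If $\Re w>0$, then $0<\Re\gamma<1$, and $u^0$ is a solution for $D=X$ with $E(r)=r^{2\Re\gamma}E(1)$. When $k$ tends to the negative axis, $\gamma$ becomes imaginary and $u^0$ becomes one of the oscillating singular functions of \cite{BDTZ}.

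We shall need the two functions
\[
b=\Lambda(1-w^2)PW_0,\qquad m=(2\chi_0-1)\Lambda\,W_0\cdot b=\frac{(1+w^2)^2}{1-w^2}\,\frac{\sin(\gamma\rho)\,\sin(\gamma(\frac\pi2-\rho))}{w^2}.
\]
The normalization of $W_0$ makes the vectors $b_j:=b(\theta_j)=(-J)^j(1,-1)$ real. By \eqref{A2} and \eqref{W0},
\begin{equation}\label{jump}
W_0''=-\gamma^2W_0\ \text{ away from the }\theta_j,\qquad W_0'(\theta_j+)-W_0'(\theta_j-)=-(-1)^jJb_j .
\end{equation}
For $w\in[0,1)$, the ratio $m/\rho$ is bounded below by a positive constant, and
\begin{equation}\label{kappa}
\kappa:=\lim_{\rho\to0}\frac m\rho=2\Lambda\frac{1+w^2}{1-w^2},\qquad
b_j\cdot W_0(\theta_j)=0,\qquad b_j\cdot W_0'(\theta_j\pm)=-(-1)^j\frac{\kappa}{2\Lambda}.
\end{equation}

\section{Bounds valid for every permittivity}\label{sec.all}

We start with a variational principle that will be used twice. Let $H$ be a bounded measurable function on a circle, with values in the real nonnegative symmetric $2\times2$ matrices. On the space of real $f\in L^2$ with $\int H^{1/2}f=0$, consider the form $f\mapsto Q(W)$, where $W'=JH^{1/2}f$. This form is compact. If it takes a positive value, then $Q(W)/\|f\|^2$ attains a maximum $1/\lambda>0$.

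For a maximizer, $f-\lambda H^{1/2}W$ is orthogonal to the space, so it equals $H^{1/2}$ times a constant vector. After a constant is added to $W$,
\begin{equation}\label{EL}
f=\lambda H^{1/2}W,\qquad W'=\lambda JHW,\qquad \vartheta'=\lambda\,He_\vartheta\cdot e_\vartheta .
\end{equation}
Here $\vartheta$ is the polar angle of $W$, which never vanishes, and $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. Since $W$ is periodic and $f\ne0$, the angle increases by $2\pi n$ over the circle, for an integer $n\ge1$.

The next lemma is a form of the Wirtinger inequality of \cite{PS}. We prove it because we need the case $w=0$, mixtures, and the case of equality.

\begin{lemma}\label{lem.PS}
Let $w\in[0,1]$, let $\chi:\T\to[0,1]$ be measurable, and let $A\ge0$ be defined by \eqref{A2}. If $W\in H^1(\T;\C^2)$ has mean zero and $W'=JAf$, then
\[
\Lambda(w)\,Q(W)\le\|f\|^2 .
\]
If equality holds with $w<1$ and $f\ne0$, then, after a rotation, $\chi=\chi_0$ and $W$ is a complex multiple of $W_0$.
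\end{lemma}

\begin{proof}
It suffices to treat the real and imaginary parts separately. Take a maximizer for $H=A^2$. By \eqref{EL}, $\vartheta'\le\lambda p(\vartheta)$, where
$p(\vartheta)=\max(\cos^2\vartheta+w^2\sin^2\vartheta,\ w^2\cos^2\vartheta+\sin^2\vartheta)$. Hence
\[
2\pi\lambda\ge n\int_0^{2\pi}\frac{d\vartheta}{p(\vartheta)}=8n\int_0^{\pi/4}\frac{d\vartheta}{\cos^2\vartheta+w^2\sin^2\vartheta}=2\pi n\Lambda(w).
\]
If $\lambda=\Lambda$, then $n=1$ and $\vartheta'=\Lambda p(\vartheta)>0$. For $w<1$, this forces $\chi=1$ where $|\cos\vartheta|>|\sin\vartheta|$, and $\chi=0$ almost everywhere else. Each of the four resulting arcs has length $\pi/2$. After a rotation, $\chi=\chi_0$ and $W(\pi/4)$ is parallel to $(1,1)$. By \eqref{W0} and uniqueness for the differential equation, $W$ is a multiple of $W_0$.
\end{proof}

\begin{theorem}\label{th.all}
For every $k=|k|e^{i\varphi}$ with $|k|\ge1$ and $|\varphi|<\pi$,
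\[
\cos\frac\varphi2\cdot\frac4\pi\arctan|k|^{-1/2}\ \le\ \alpha_2(k)\ \le\ \min\Big(\Re\gamma,\ \Re\frac{1+k}{2\sqrt k}\Big).
\]
In particular, $\alpha_2(k)=\cos(\varphi/2)$ when $|k|=1$.
\end{theorem}

\begin{proof}
The matrix $A$ is the product of the same matrix for $|w|$ and a unitary matrix. So Lemma \ref{lem.PS} gives $\|f\|^2\ge\Lambda(|w|)Q$ for every slice. By \eqref{dQ} and \eqref{QE}, $E(r)\le r^{2\Lambda(|w|)\Re w}E(1)$, which is the lower bound.

For the second upper bound we use the concentric layers of the hyperlens \cite{JAN}, whose exponent is known (see also \cite{Abbe}). Let $D=\{\lfloor t/h\rfloor\text{ is even}\}$. The pair $(U(t)\cos\theta,V(t)\sin\theta)$ solves \eqref{sys} if $\partial_tU=V/(wa)$ and $\partial_tV=waU$. Both $wa$ and $1/(wa)$ have mean $s=(w+w^{-1})/2$. The transfer matrix over one period is therefore $I+2hs\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(h^2)$, and it has an eigenvalue $e^{2hs_h}$ with $s_h\to s$ as $h\to0$. Since $\Re s>0$, the associated function is a solution for small $h$, and $E(r)\asymp r^{2\Re s_h}$. Hence $\alpha_2(k)\le\Re s$.

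Finally, $u^0$ shows that $\alpha_2(k)\le\Re\gamma$ for $|k|>1$. For $|k|=1$ we have $\Re\gamma=1\ge\Re s$.
\end{proof}

\begin{remark}
We have $\Re\arctan w=\frac12\arctan\frac{2\Re w}{1-|w|^2}\le\frac{\Re w}{1-|w|^2}$. So the ratio of the upper bound to the lower bound is at most
\[
\min\left(\frac{|w|}{(1-|w|^2)\arctan|w|},\ \frac{\pi(1+|w|^2)}{8|w|\arctan|w|}\right).
\]
The first entry increases with $|w|$, the second decreases, and both are less than $1.7$ at $|w|=0.588$. The first entry also gives
\[
\Big(1-\frac4{3|k|}\Big)\Re\gamma\le\alpha_2(k)\le\Re\gamma .
\]
\end{remark}

\section{Optimality of the right-angled bowtie}\label{sec.main}

We measure the distance from $D$ to the right-angled bowties at the scale $r$ by
\[
\omega(r)=\min_{\tau}\int\big|\mathbf 1_D(r\cos\theta,r\sin\theta)-\chi_0(\theta-\tau)\big|\,d\theta .
\]

\begin{theorem}\label{th.main}
There are a number $k_0>1$ and an open set $\mathcal U\subset\{|k|>1\}\setminus(-\infty,0]$, containing $(1,\infty)$ and every $k\notin(-\infty,0]$ with $|k|\ge k_0$, with the following property. For $k\in\mathcal U$, every measurable set $D$, every solution $u$ and every $r\in(0,1)$,
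\begin{equation}\label{main}
E(r)\le 2\,r^{2\Re\gamma}\exp\left(-c\,\Re\gamma\int_r^1\omega(s)^2\,\frac{ds}s\right)E(1).
\end{equation}
The constant $c>0$ depends only on $k$, and is absolute for $|k|\ge k_0$. In particular $\alpha_2(k)=\Re\gamma$, and this exponent is attained by $X$.
\end{theorem}

\begin{proof}
Fix $w_*\in[0,1)$. We prove \eqref{main} for all $w$ close enough to $w_*$ with $\Re w>0$, with constants that depend only on $w_*$. The choice $w_*=0$ gives $k_0$. A star denotes a value at $w_*$; in particular $W_*$ is $W_0$ for $w=w_*$. The numbers $S_0=S(W_0,W_0)$ and $Q_0=Q(W_0)$ both tend to $Q_*=Q(W_*)>0$ as $w\to w_*$.

\medskip
\textit{Step 1: Imaginary parts are small.} Put $\epsilon_w=\Re w\,|\Im w|$. An even holomorphic function $F$ on the unit disk that is real on the real axis is a power series in $w^2$ with real coefficients. Hence $|\Im F(w)|\le C\epsilon_w$ near $w_*$, and consequently $\Re(wF(w))/\Re w\to F(w_*)$. This applies, uniformly in $\theta$, to $\Lambda$, $\gamma^2$, $b'$ and $m/\rho$. As the $b_j$ are real, we obtain
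\begin{equation}\label{small}
|\Im\gamma^2|\le C\epsilon_w,\qquad|\Im b|\le C\epsilon_w\,\rho,\qquad
\frac{\Re\gamma}{\Re w}\to\Lambda_*,\qquad \frac{\Re(wm)}{\rho\,\Re w}\to\frac{m_*}\rho\ \text{ uniformly}.
\end{equation}

\textit{Step 2: Expansion about the bowtie.} For any slice, set
\[
\sigma=\chi-\chi_0,\qquad g=f-\Lambda AW_0,\qquad R=W-W_0,\qquad Y=\tA f-\gamma W,\qquad
\ell^2=\|g\|^2+\int|\sigma|\rho .
\]
By \eqref{A2} and \eqref{W0},
\begin{equation}\label{R}
J^{-1}W_0'=\Lambda A^2W_0-\sigma b,\qquad J^{-1}R'=Ag+\sigma b,\qquad Y=\tA g-\gamma R .
\end{equation}
Among sets of given measure, the integral of $\rho$ is smallest on a sublevel set of $\rho$. This gives the first of the bounds
\begin{equation}\label{ell}
\int|\sigma|\le4\ell,\qquad \|R'\|_{L^1}+\|R\|_{L^\infty}+\|Y\|\le C\ell,
\end{equation}
and the second follows from \eqref{R}. Using \eqref{R}, the relation $S(R,W_0)=S(W_0,R)$ and the identity $\gamma\sigma\,W_0\cdot b=-w|\sigma|m$, we compute
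\begin{align}
S(Y,W_0)&=w\int|\sigma|m-\int\sigma\,\tA g\cdot b,\label{i1}\\
S(Y,R)&=w\int g\cdot g+\int\sigma\,\tA g\cdot b-\gamma S(R,R),\label{i2}\\
\Re S(\overline Y,R)&=\Re w\,\|g\|^2+\Re\int\sigma\,\tA g\cdot\overline b-\Re\gamma\;Q(R).\label{i3}
\end{align}
Adding \eqref{i1} and \eqref{i2} shows that
\begin{equation}\label{stat}
|S(Y,W)|\le C\ell^2 .
\end{equation}

Let $K$ be the Fourier multiplier with symbol $(n^2-\overline\gamma^2)^{-1}$ for $n\ne0$, and $0$ for $n=0$. Put $N(U,V)=S(U,KV)$. This bilinear form is symmetric and invariant under rotations. Since $0\le\gamma_*<1$, it satisfies $|N(U,V)|\le C\|U\|\|V\|$.

By \eqref{jump}, the measure $-W_0''-\gamma^2W_0$ is real. Comparing it with its conjugate gives
\[
\overline{W_0}-W_0=-2i\,\Im(\gamma^2)\,KW_0 .
\]
Therefore $\Re S(\overline Y,W_0)=\Re S(Y,W_0)+2\Im(\gamma^2)\Im N(Y,W_0)$. With \eqref{i1} and \eqref{i3}, we arrive at
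\begin{equation}\label{key}
\Re S(\overline Y,W)=\Re w\;\mathcal G+\Re\int\sigma\,\tA g\cdot(\overline b-b)+2\Im(\gamma^2)\,\Im N(Y,W_0),
\end{equation}
where
\[
\mathcal G=\|g\|^2+\int|\sigma|\frac{\Re(wm)}{\Re w}-\frac{\Re\gamma}{\Re w}\,Q(R).
\]
Along a solution, the left side of \eqref{key} equals $\frac12\frac{dQ}{dt}-\Re\gamma\,Q$. The second term on the right is $O(\epsilon_w\ell^2)$ by \eqref{small}. The first term is controlled by the following lemma, which is proved at the end of the section.

\begin{lemma}\label{lem.stab}
There are $\varepsilon,c>0$ with the following property. Let $\Re w>0$, $|w-w_*|<\varepsilon$, and let a slice satisfy
\begin{equation}\label{near}
0<\|f\|^2\le(\Lambda_*+\varepsilon)\,Q(W).
\end{equation}
Then, after a rotation and a multiplication of $(f,W)$ by a nonzero complex number,
\[
S(W,W)=S_0,\qquad \tfrac12\le|S_0|/Q(W)\le2,\qquad \ell\le1,\qquad \mathcal G\ge c\,\ell^2 .
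\]
\end{lemma}

The last term of \eqref{key} is of first order in $\ell$ and has no sign. We now show that it is a total derivative in $t$, up to a harmless error.

\medskip
\textit{Step 3: A monotone quantity.} Let $u$ be a solution. We may assume that $E(r)>0$, so that $Q>0$ for $t\ge\log r$. Write $S=S(W,W)$ and $N=N(W,W)$. Under \eqref{near}, we have $|N|\le MQ$ for a constant $M$. Fix $\Phi\in C_c^\infty(\C^2;\C)$ such that $\Phi(z_1,z_2)=z_2/z_1$ in a neighborhood of $\{\frac12\le|z_1|\le2,\ |z_2|\le M\}$, and define
\[
\Psi(t)=\Im\left[\frac{S_0}{Q_0}\,\Phi\Big(\frac SQ,\frac NQ\Big)\right],\qquad
L(t)=\frac12\log Q-t\,\Re\gamma-\Im(\gamma^2)\,\Psi(t).
\]
These functions are absolutely continuous. The $t$-derivatives of $S$, $N$ and $Q$ are bounded by $C\|f\|^2$, and $\Phi$ has compact support. Hence
\[
|\Psi|\le C,\qquad |d\Psi/dt|\le C\|f\|^2/Q .
\]
We claim that, for $w$ close enough to $w_*$ and almost every $t$,
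\begin{equation}\label{mono}
dL/dt\ge c\,\Re w\;\omega(e^t)^2 .
\end{equation}

Suppose first that \eqref{near} fails at $t$. By \eqref{dQ} and \eqref{small},
\[
\frac{dL}{dt}\ge\Re w\left[(1-C|\Im w|)\frac{\|f\|^2}Q-\frac{\Re\gamma}{\Re w}\right]\ge\frac\varepsilon2\Re w .
\]
This gives \eqref{mono}, since $\omega\le2\pi$.

Suppose now that \eqref{near} holds at $t$. The derivative $dL/dt$ is unchanged when the solution is rotated or multiplied by a constant, so we may assume the conclusions of Lemma \ref{lem.stab} at this $t$. Then $\Phi(S/Q,N/Q)=N/S$ near $t$. In the derivative of this quotient, $\tA f$ may be replaced by $Y=\tA f-\gamma W$, because the terms containing $\gamma W$ cancel. By \eqref{ell} and \eqref{stat},
\[
S_0\,\frac d{dt}\frac NS=2N(Y,W)-\frac{2N}{S_0}\,S(Y,W)=2N(Y,W_0)+O(\ell^2).
\]
Combining this with \eqref{key}, we get
\[
\frac{dL}{dt}=\frac{\Re w}{Q}\,\mathcal G+2\Im(\gamma^2)\Big(\frac1Q-\frac1{Q_0}\Big)\Im N(Y,W_0)+O(\epsilon_w\ell^2).
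\]
Both $Q-Q_0$ and $N(Y,W_0)$ are $O(\ell)$. Therefore $dL/dt\ge\Re w\,(c-C|\Im w|)\,\ell^2$. As $\omega(e^t)\le4\ell$, this proves \eqref{mono}.

\medskip
\textit{Step 4: Conclusion.} Integrate \eqref{mono} from $\log r$ to $0$, and use \eqref{QE} and the fact that $\Re w$ and $\Re\gamma$ are comparable. We obtain \eqref{main} with $e^{C\epsilon_w}$ in place of $2$, and $e^{C\epsilon_w}\le2$ for $w$ close to $w_*$. The solution $u^0$ shows that the exponent is attained.
\end{proof}

\begin{remark}
Applying \eqref{main} about every point shows that, for $k\in\mathcal U$, all solutions belong to $C^{0,\Re\gamma}_{\rm loc}(B_1)$. The estimate also identifies the optimal shapes. If $\limsup_{r\to0}r^{-2\Re\gamma}E(r)>0$ for one solution, then $\int_0^1\omega(r)^2\,dr/r<\infty$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem.stab}]
Suppose that the statement fails with $\varepsilon=c=1/n$, for some $w_n\to w_*$ and slices $(\chi_n,f_n,W_n)$. We pass to subsequences without comment. Quantities such as $W_0$, $\Lambda$ and $b$ are taken at $w_n$, and $A_*$ denotes $A_0$ at $w_*$.

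\medskip
\textit{Step 1: The slices converge to a bowtie.} Normalize so that $Q(W_n)=Q_*$. Then $W_n\to W$ weakly in $H^1$ and uniformly, with $Q(W)=Q_*$, and $\chi_n\to\chi$ weakly-$*$ in $L^\infty$. Let $A\ge0$ be given by \eqref{A2} for $\chi$ and $w_*$. For $h\in L^2$ we have $\|A_nh\|\to\|Ah\|$, so
\[
\Big|\int J^{-1}W'\cdot h\Big|=\lim\Big|\int f_n\cdot A_nh\Big|\le(\Lambda_*Q_*)^{1/2}\|Ah\| .
\]
By the Riesz theorem, $W'=JAf$ for some $f$ with $\|f\|^2\le\Lambda_*Q(W)$. This is the case of equality in Lemma \ref{lem.PS}. After a rotation and a change of phase, $\chi=\chi_0$ and $W=W_*$. As $\chi_0$ takes only the values $0$ and $1$, $\chi_n\to\chi_0$ in $L^1$.

We adjust each slice twice more. First, rotate it by an angle in $[-\frac\pi2,\frac\pi2]$ that minimizes $\int|\sigma_n|\rho$, which is a $\pi$-periodic function of the angle. These angles tend to $0$. Next, multiply it by a factor tending to $1$, so that $S(W_n,W_n)=S_0$. The convergences above persist.

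Since $A_n-\overline{A_n}\to0$ uniformly, $\int\overline{f_n}\cdot A_nW_0=S(W_0,\overline{W_n})+o(1)\to Q_*$. Also $\|\Lambda A_nW_0\|^2\to\Lambda_*Q_*$ and $\limsup\|f_n\|^2\le\Lambda_*Q_*$. Expanding the square gives $\|g_n\|\to0$, so $\ell_n\to0$. The first three conclusions of the lemma thus hold for large $n$, and the fourth must fail:
\begin{equation}\label{absurd}
\mathcal G_n<\ell_n^2/n .
\end{equation}
In particular $\ell_n>0$.

\medskip
\textit{Step 2: Blow-up.} Let $g$ be the weak limit of $g_n/\ell_n$. The functions $\sigma_n/\ell_n$ are bounded in $L^1$, and $\int|\sigma_n|\rho/\ell_n\to0$. So they converge weakly to a measure $\sum_j\mu_j\delta_{\theta_j}$. The two adjustments imply
\begin{equation}\label{gauge}
\sum_j(-1)^j\mu_j=0,\qquad\int A_*W_*\cdot g=0 .
\end{equation}
Indeed, $|\sigma|\rho=\sigma\hat\rho$, where $\hat\rho=(-1)^j(\theta-\theta_j)$ for $|\theta-\theta_j|\le\frac\pi4$. Minimality gives $\int\chi_n\hat\rho'=0$, while $\int\chi_0\hat\rho'=0$; this yields the first relation. The second follows from \eqref{R}, from $2S(W_0,R_n)=-S(R_n,R_n)=O(\ell_n^2)$, and from $|W_0\cdot b|\le C\rho$.

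The function $\sigma_n$ has opposite signs on the two sides of $\theta_j$. Hence $\int_I|\sigma_n|\rho\ge\frac12(\int_I\sigma_n)^2$ on any small interval $I$ centered at $\theta_j$. By \eqref{kappa} and \eqref{small}, with $\kappa$ taken at $w_*$,
\begin{equation}\label{liminf}
\liminf\ \ell_n^{-2}\Big(\|g_n\|^2+\int|\sigma_n|\frac{\Re(w_nm)}{\Re w_n}\Big)\ge\|g\|^2+\frac\kappa2\sum_j\mu_j^2 .
\end{equation}

To describe the limit of $Q(R_n)$, cut $\T$ at each $\theta_j$ and insert an interval $I_j$ of length one. On the enlarged circle, set
\[
H=A_*^2,\quad\hat g=g\quad\text{on the old arcs},\qquad\quad
H=\frac2\kappa\,b_j\otimes b_j,\quad\hat g=\frac{\sqrt\kappa}2\,\mu_jb_j\quad\text{on }I_j .
\]
Then $H^{1/2}\hat g=\mu_jb_j$ on $I_j$, and the right side of \eqref{liminf} is $\|\hat g\|^2$. As $\int R_n'=0$, the equation $\hat R'=JH^{1/2}\hat g$ has a periodic solution. We claim that $Q(R_n)/\ell_n^2\to Q(\hat R)$. Write
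\[
\frac{Q(R_n)}{\ell_n^2}=\iint_{0<\tau<\theta<2\pi}J\overline{\nu_n(\tau)}\cdot\nu_n(\theta)\,d\tau\,d\theta,\qquad \nu_n=\frac{A_ng_n}{\ell_n}+\frac{\sigma_n}{\ell_n}\,b .
\]
The first part of $\nu_n$ tends to $A_*g$ weakly in $L^2$, so its primitives converge uniformly. All terms containing it therefore pass to the limit. In the remaining term, the kernel $\mathbf 1_{\tau<\theta}\,J\overline{b(\tau)}\cdot b(\theta)$ converges uniformly. Its limit is continuous, because $b_*$ is real and $Jb_*\cdot b_*=0$. So this term passes to the limit too. The result is the same double integral for $\hat R$, to which the squares $I_j\times I_j$ contribute nothing. This proves the claim. By \eqref{absurd} and \eqref{liminf},
\begin{equation}\label{limit}
\|\hat g\|^2\le\Lambda_*Q(\hat R).
\end{equation}

\textit{Step 3: The limit problem.} Let $V_1=W_*$ and $V_2=W_*'$ on the old arcs, and interpolate both affinely on the $I_j$. By \eqref{W0}, \eqref{jump} and \eqref{kappa}, these are periodic solutions of $V'=\Lambda_*JHV$. They are independent, since $V_1'=0$ and $V_2'=-(-1)^jJb_j$ on $I_j$. Thus every nonzero real solution is periodic, and by continuity it winds once around $0$, as $V_1$ does.

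For the solution of $V'=\lambda JHV$ with a given real nonzero initial value, the derivative in $\lambda$ of the final polar angle is $|V(\text{end})|^{-2}\int HV\cdot V$. This is positive, since $HV\equiv0$ would make $V$ a constant orthogonal to all the $b_j$. So for $0<\lambda<\Lambda_*$ every solution turns by less than $2\pi$.

The variational principle \eqref{EL} now shows that $\Lambda_*Q(W)\le\|f\|^2$ on the enlarged circle, with equality only if $f$ is a combination of $H^{1/2}V_1$ and $H^{1/2}V_2$. By \eqref{limit},
\[
\hat g=\Lambda_*H^{1/2}(c_1V_1+c_2V_2)\qquad\text{for some }c_1,c_2\in\C .
\]
On $I_j$ this gives $\mu_j=-(-1)^jc_2$. The relations \eqref{gauge} then force $c_2=0$ and $c_1=0$. Hence $Q(R_n)=o(\ell_n^2)$. Since $m_*/\rho$ is bounded below, $\liminf\mathcal G_n/\ell_n^2>0$, which contradicts \eqref{absurd}.
\end{proof}

\section{The bowtie with close-to-touching wings}\label{sec.gap}

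In applications the hot spot must be free of metal. Let $X_\delta=\{|x_2|<|x_1|-\delta/2\}$ be the right-angled bowtie whose wings have been pulled a distance $\delta$ apart, as in \cite{BDTZ}.

\begin{corollary}
Let $k\in\mathcal U$ and $0<\delta<1$.
\begin{itemize}
\item[(i)] If $D\cap B_{\delta/2}=\emptyset$, every solution satisfies $\sup_{B_{\delta/4}}|\nabla u|\le4\,\delta^{\Re\gamma-1}E(1)^{1/2}$.
\item[(ii)] Let $u_\delta$ be the solution for $D=X_\delta$ that equals $u^0$ on $\partial B_1$. As $\delta\to0$, its energy stays bounded, and $\delta^{1-\gamma}(\nabla u_\delta)(\delta x)$ converges uniformly on $B_{1/4}$ to a field that is not identically zero.
\end{itemize}
\end{corollary}

\begin{proof}
\textit{(i)} By the mean value property, $|\nabla u|^2\le16E(\delta/2)/(\pi\delta^2)$ on $B_{\delta/4}$. Now apply \eqref{main}.

\textit{(ii)} Let $a_1$ be the coefficient associated with $X_1$. Let $\zeta$ be smooth on $\R^2\setminus\{0\}$, homogeneous of degree $0$, and equal to the sign of $x_1$ for $|x_2|\le2|x_1|$. Put $F(x)=x-(\zeta(x)/2,0)$. For large $|x|$, we have $DF=I+O(1/|x|)$, and $x\in X_1$ if and only if $F(x)\in X$.

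Let $(\tilde u,\tilde v)$ be $(u^0,v^0)\circ F$ multiplied by a smooth cut-off that vanishes on a large ball and equals $1$ near infinity. Then $\nabla\tilde v-wa_1J\nabla\tilde u$ is bounded, and is $O(|x|^{\Re\gamma-2})$ at infinity. It belongs to $L^2(\R^2)$ because $\Re\gamma<1$. So $\div(a_1\nabla\tilde u)$ is the divergence of an $L^2$ field. As $wa_1$ has a positive real part, the Lax--Milgram theorem gives $z$, with $\nabla z\in L^2(\R^2)$, such that $U=\tilde u+z$ solves $\div(a_1\nabla U)=0$ in $\R^2$.

The function $U_\delta(x)=\delta^\gamma U(x/\delta)$ is a solution for $X_\delta$, and $\nabla U_\delta\to\nabla u^0$ in $L^2(B_1)$. Indeed, the contribution of $z$ has norm $O(\delta^{\Re\gamma})$, and that of $\tilde u$ converges almost everywhere and is dominated by $C|x|^{\Re\gamma-1}$. The Dirichlet problem is well posed uniformly in $\delta$, so the energy of $u_\delta-U_\delta$ tends to $0$. By (i), $\delta^{1-\gamma}(\nabla u_\delta)(\delta x)\to\nabla U(x)$ uniformly on $B_{1/4}$.

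If $\nabla U$ vanished on $B_{1/4}$, it would vanish on the connected set $\R^2\setminus\overline{X_1}$. By the transmission conditions and uniqueness for the Cauchy problem, it would vanish in the wings as well. This is impossible, since $\nabla U_\delta\to\nabla u^0\ne0$.
\end{proof}

\section{Comparison with higher dimensions}\label{sec.high}

In the plane, the exponent tends to $0$ at high contrast. For $d\ge3$ its limit is negative and depends on the phase of $k$. By conjugation we may take $\varphi>0$.

\begin{theorem}\label{th.high}
Let $d\ge3$, $0<\varphi<\pi$, and $\alpha_\infty=-(d-2)\sin^2(\varphi/4)$. Then $\alpha_d(k)\ge\alpha_\infty$ whenever $\arg k=\varphi$, and
\[
\lim_{|k|\to\infty}\alpha_d(|k|e^{i\varphi})=\alpha_\infty .
\]
More precisely, let $\alpha_\infty<\alpha<0$ and let $|k|$ be large enough. Then there are sets $D=2D$ with unbounded solutions satisfying $u(2x)=2^su(x)$, for complex $s$ arbitrarily close to $\alpha$.
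\end{theorem}

\begin{proof}
Put $\psi=\varphi/2$ and $\nu=(d-2)/2$, so that $\alpha_\infty=-\nu(1-\cos\psi)$.

\medskip
\textit{Step 1: The lower bound.} This is a consequence of \cite[Theorem 1.1]{DP}. The coefficient $e^{-i\psi}a$ is $p$-elliptic for $0\le1-2/p<\cos\psi$, and that theorem gives $\|u\|_{L^{pd/(d-2)}(B_{1/4})}\le C\|u\|_{L^2(B_{1/2})}$, with $C$ independent of $D$. Subtract the mean of $u$ and use the inequalities of Caccioppoli, H\"older and Poincar\'e. We get $E(r)\le Cr^{d-2-2(d-2)/p}E(1)$. It remains to let $1/p$ decrease to $\sin^2(\varphi/4)$.

\medskip
\textit{Step 2: An anisotropic medium.} The following example is in the spirit of \cite{MNP,Frehse}. Let $y=\alpha+\nu$, so that $y>\nu\cos\psi$, and let $q=-y\tan\psi$. For $\eta>0$, put
\[
\xi_\pm=\frac{x\pm q\,(-x_2,x_1,0,\dots,0)}{|x|},\qquad M=\eta e^{i\psi}I+e^{i\varphi}\xi_+\otimes\xi_++\xi_-\otimes\xi_- .
\]
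For $u_\alpha=|x|^{\alpha-1}(x_1+ix_2)$, one has
\[
|x|^2\div(\xi_\pm\otimes\xi_\pm\nabla u_\alpha)=\big((y\pm iq)^2-\nu^2\big)u_\alpha,\qquad |x|^2\Delta u_\alpha=(\alpha-1)(\alpha+d-1)u_\alpha .
\]
Since $y+iq=ye^{-i\psi}/\cos\psi$, we have $\div(M\nabla u_\alpha)=0$ away from $0$ provided that
\[
\eta\,(1-\alpha)(\alpha+d-1)=2\Big(\frac{y^2}{\cos\psi}-\nu^2\cos\psi\Big).
\]
The right side is positive, and this fixes $\eta$.

Because $2e^{i\psi}\cos\psi=1+e^{i\varphi}$, we can write $M=M_1+e^{i\varphi}M_2$ with $M_1,M_2$ real and positive definite. Diagonalizing these simultaneously by a congruence shows that $M^{-1}=C_1+e^{-i\varphi}C_2$. Here $(C_1,C_2)$ ranges over a compact set $\mathcal K$ of pairs of real positive definite matrices.

\medskip
\textit{Step 3: Realization by two phases.} We use the set $G_k$ and the lamination map $\Gamma$ of Appendix \ref{app}. Let $\mathcal K'$ be a closed $\varepsilon$-neighborhood of $\mathcal K$ that consists of positive definite pairs. For $(C_1,C_2)\in\mathcal K'$ and small $h>0$, put $\tau=h(d-1)/(d-h)$, $\lambda=\sqrt\tau\,|k|$, and
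\[
zI=\Gamma\big(k,I,\tfrac hdI\big),\qquad Z_1=\Gamma(z,kI,\sqrt\tau\,C_2),\qquad Z_2=\Gamma(1,Z_1,C_1/\lambda).
\]
For large $|k|$ these matrices are defined and belong to $G_k$. As $|k|\to\infty$, we have $z/k\to\tau$ and
\[
\frac{Z_1}k\to\tau I+(1-\sqrt\tau\tr C_2)\Big(\frac I{1-\tau}+\frac{C_2}{\sqrt\tau}\Big)^{-1}=\sqrt\tau\,\big(C_2^{-1}+O(\sqrt\tau)\big).
\]
Hence $\lambda Z_2^{-1}\to C_1+e^{-i\varphi}C_2+O(\sqrt\tau)$, uniformly on $\mathcal K'$.

Identify complex symmetric matrices with pairs through $C_1+e^{-i\varphi}C_2$. Choose $h$ small, and then $|k|$ large. The continuous map $(C_1,C_2)\mapsto\lambda Z_2^{-1}$ is then within $\varepsilon$ of the identity on $\mathcal K'$. By Brouwer's theorem, its image contains $\mathcal K$. So $\lambda M(x)\in G_k$ for all $x\ne0$.

It follows that $\lambda M$ is an H-limit of two-phase coefficients $a_n$ on $\{1<|x|<2\}$. We extend them by $a_n(2x)=a_n(x)$. They H-converge to $\lambda M$ locally in $\R^d\setminus\{0\}$.

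\medskip
\textit{Step 4: Persistence of the singularity.} Consider functions $U$ with $U(2x)=U(x)$. They live on a compact manifold, which we equip with the measure $|x|^{-d}dx$. Let
\[
\mathcal L_n(s)U=-e^{-i\psi}|x|^{2-s}\div\big(a_n\nabla(|x|^sU)\big),\qquad|s|\le d,
\]
and define $\mathcal L(s)$ in the same way from $\lambda M$. For a large $\mu$, the operators $\mathcal L_n(s)+\mu$ and $\mathcal L(s)+\mu$ are uniformly coercive on $H^1$. Their inverses $T_n(s)$ and $T(s)$ are compact on $L^2$ and holomorphic in $s$.

If $s_n\to s$ and $F_n\to F$ weakly in $L^2$, then H-convergence and Rellich's theorem give $T_n(s_n)F_n\to T(s)F$ strongly. So $T_n\to T$ in norm, uniformly in $s$.

The real part of the quadratic form of $\mathcal L(-\nu)$ controls the Dirichlet integral of $|x|^{-\nu}U$ over one period, which vanishes only for $U=0$. Thus $1-\mu T(-\nu)$ is invertible. By the analytic Fredholm theorem, $1-\mu T(s)$ is invertible outside a discrete set, and this set contains $\alpha$ by Step 2.

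On a small circle about $\alpha$, the inverses of $1-\mu T_n(s)$ are uniformly bounded for large $n$. If they existed throughout the disk for infinitely many $n$, the maximum principle would bound them at $\alpha$, and $1-\mu T(\alpha)$ would be invertible. Hence, for large $n$, there are $s$ in the disk and $U\ne0$ with $\mathcal L_n(s)U=0$.

Since $-\nu<\Re s<0$, the function $u=|x|^sU$ is unbounded and belongs to $H^1(B_1)$. It solves \eqref{eq} across the origin, because a point has zero capacity. Finally $E(r)\asymp r^{d-2+2\Re s}$, so $\alpha_d(k)\le\Re s$.
\end{proof}

\begin{remark}
Conical singularities, including those of three-dimensional bowties, are not optimal at high contrast. Let $D$ be a cone and let $|x|^sU(x/|x|)$ be a nonconstant solution. Integrating over the sphere gives $(s+\nu)^2=\nu^2+\int a|\nabla U|^2/\int a|U|^2$, and the quotient has argument in $[-\varphi,\varphi]$. It follows that $\Re s\ge0$ if $\varphi\le\pi/2$, and $\Re s\ge-\nu(1-\sin\varphi)$ if $\varphi\ge\pi/2$. Both bounds exceed $\alpha_\infty$. The medium of Step 2 consists instead of two counter-wound families of spirals, one metallic and one dielectric.
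\end{remark}

\appendix
\section{H-convergence and laminates}\label{app}

We recall standard facts due to Murat and Tartar; see \cite{Tartar} and \cite[Chapter 9]{Milton}. Their proofs use coercivity and the div-curl lemma, and apply here because $e^{-i\varphi/2}a$ is uniformly coercive.

A bounded and uniformly coercive sequence $a_n$ \emph{H-converges} to $M$ if $a_n\nabla u_n\to M\nabla u$ weakly in $L^2_{\rm loc}$ whenever $u_n\to u$ weakly in $H^1_{\rm loc}$ and $\div(a_n\nabla u_n)$ converges strongly in $H^{-1}_{\rm loc}$, along any subsequence. This convergence is local and metrizable, and it is implied by convergence almost everywhere.

Let $G_k$ be the set of constant matrices that are H-limits of coefficients with values in $\{1,k\}$. By piecewise constant approximation, a continuous matrix field on a closed annulus with values in $G_k$ is also such an H-limit.

Suppose that $zI$ and $Z$ belong to $G_k$, and that $Z-zI$ is invertible. Let $\Pi$ be a real nonnegative symmetric matrix with $\tr\Pi<1$. Laminating $Z$ with $zI$ successively along the eigenvectors of $\Pi$ gives Tartar's formula
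\[
\Gamma(z,Z,\Pi):=zI+(1-\tr\Pi)\big((Z-zI)^{-1}+\Pi/z\big)^{-1}\in G_k .
\]

\end{document}
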